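# The Phase of Cosmic Sound: Exact Solution and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Light relics act on the sound waves of the primordial plasma through gravity. A photon mode that has entered the horizon during the radiation era oscillates as $|A|\cos(k\tau/\sqrt3+\varphi)$. If all of the radiation is a perfect fluid, then $|A|=1$ and $\varphi=0$. Bashinsky and Seljak [1] showed that a free-streaming energy fraction $f$ changes this to

$$|A|=1-0.2683\,f+O(f^2),\qquad \varphi=0.1912\,\pi f+O(f^2).\tag{1.1}$$

The phase is the distinctive signature of light relics emphasized in [2, 3]. It has been detected at about $14\sigma$, and forecasts reach a precision of $2.5\%$ [4].

The analytic theory has two gaps. Neutrinos have $f\approx0.41$, yet the calculations that I know of [1, 2, 5, 6] stop at first order in $f$. Moreover, alternatives to free streaming have been studied one model at a time (e.g. [6, 7]), so the possible range of $\varphi$ is not known. We will obtain three results:

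- **An exact solution.** To all orders in $f$, the amplitude and phase follow from two first-order differential equations. For neutrinos, the resulting series converges for $|f|<15/4$, which includes every physical value.

- **The second-order phase.** For neutrinos, we find
$$\varphi=\pi\left(0.191239\,f-0.010573\,f^2\right)+O(f^3),\tag{1.2}$$
with both coefficients in closed form.

- **Sharp bounds.** Consider radiation with arbitrary scale-invariant collisions. At leading order in $f$, it satisfies
$$0<\varphi\le0.23735\,\pi f.\tag{1.3}$$
Neither end can be improved. The upper end lies $24\%$ *above* the free-streaming value.

The variable $v$ used below is a complex version of the similarity variable in the Green's function method of [1]. The absence of a phase shift from subsonic modes is also due to [1] (see further [2]). Bashinsky used the same method for the coupled evolution of tensor modes and neutrinos [8]. Rebhan and Schwarz solved the collisionless scalar equations as power series in $k\tau$ [9], a form that does not display the late-time phase. Numerical solvers (e.g. [10]) contain all orders in $f$ for any one model. Spectral representations and moment sum rules are standard tools of linear response theory [11].

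**Outline.** Section 2 sets up the equations, and Section 3 solves them. The solution is applied to neutrinos in Section 4 and to general dark radiation in Section 5.

**Notation and conventions.** We use Newtonian gauge, $ds^2=a^2[-(1+2\Phi)d\tau^2+(1-2\Psi)d\mathbf x^2]$, with $\Phi_+\equiv\Phi+\Psi$ and $x\equiv k\tau$. The speed of light is one, and $c\equiv1/\sqrt3$ is the speed of sound. Primes are derivatives with respect to the argument. Tildes denote Laplace transforms, $\tilde F(s)=\int_0^\infty dx\,e^{-sx}F(x)$. The letter $C$ stands for constants whose values are not needed.

## 2 Radiation and Gravity

### 2.1 Evolution Equations

As in [1–3], we assume radiation domination, tightly coupled photons and a negligible baryon density. A fraction $f$ of the energy is in a sector $X$ that has a traceless stress tensor and interacts with the photons only gravitationally.

For each species, let $d_a\equiv\frac34\delta_a-3\Psi$, let $U_a$ be the velocity, and let $\sigma_a$ be the anisotropic stress. The conservation laws and Einstein equations are [1, 12]

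$$d_a'=-U_a,\qquad U_a'=\tfrac13d_a-\sigma_a+\Phi_+,\tag{2.1}$$

$$\Psi-\Phi=\frac{6\sigma}{x^2},\qquad \Psi'+\frac{\Phi}{x}=\frac{2U}{x^2},\qquad (x^2+6)\Psi=-2d-\frac{6U}{x}.\tag{2.2}$$

Quantities without a label are energy-weighted totals, so that $\sigma=f\sigma_X$.

We study the adiabatic mode. Its potentials are continuous at $x=0$, and all species start at rest with isotropic distributions and a common value of $d_a$. We normalize it by $d_a(0)=-3$. By (2.2), the comoving curvature perturbation $\mathcal R\equiv\Psi+U/x$ then has $\mathcal R(0)=1$.

### 2.2 Spectrum of Speeds

We will call the sector *scale-free* if its response to gravity takes the form

$$\boxed{\,d_X(x)=-3\Gamma(x)+3\int_0^x dx'\,\Gamma'(x-x')\,\Phi_+(x'),\qquad \Gamma(x)=\langle\cos ux\rangle\,}\tag{2.3}$$

The brackets denote an average over a probability distribution of phase speeds $u\ge0$, which may depend on $k$. We require

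$$\langle u^2\rangle=\tfrac13,\qquad \kappa\equiv3\langle u^4\rangle-\tfrac13<\infty.\tag{2.4}$$

The main examples are:

- A *perfect fluid* has $u=c$. This is the only case with $\kappa=0$.
- *Free-streaming particles* have $u$ uniform on $[0,1]$, and $\kappa=4/15$.
- A *radiation-like solid* [13] obeys $\sigma_X'=\kappa U_X$. It has weight $1/(1+3\kappa)$ at $u^2=\frac13+\kappa$ and the rest at $u=0$.
- *Massless particles with scale-invariant collisions* have $\kappa=4/15$, whatever the collision operator. Here, scale invariance means that all rates are proportional to the temperature, and hence constant in conformal time.

Mixtures are described by averaging the distributions. Collisions can broaden the distribution at fixed $k$ beyond $u=1$, so we do not restrict its support.

> *Derivation.*—To establish the last example, we start from the Boltzmann equation for the phase space overdensity $D$,
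> $$D'+\mathcal LD=-3i\mu\Phi_+,\qquad \mathcal L\equiv i\mu+\mathcal C,\qquad D(0)=-3,\tag{2.5}$$
> where $\mu=\hat{\mathbf k}\cdot\hat{\mathbf p}$. We use the inner product with weight $p^2\bar n(1\pm\bar n)\,d^3p$, where $\bar n$ is the equilibrium distribution. It is normalized to $(1,1)=1$, so that $d_X=(1,D)$.
>
> The linearized collision operator $\mathcal C$ is real, isotropic, self-adjoint and non-negative. Energy and momentum conservation give $\mathcal C1=\mathcal C\mu=0$. Since $i\mu=\mathcal L1$, integrating (2.5) gives (2.3) with $\Gamma=(1,e^{-\mathcal Lx}1)$.
>
> This function is real, because complex conjugation combined with $\mu\to-\mu$ is a symmetry. The operators $e^{-\mathcal Lx}$ form a contraction semigroup, so $\Gamma(|x|)$ is positive definite. Bochner's theorem then supplies the distribution of $u$. The conservation laws imply
> $$\Gamma''=-(\mu,e^{-\mathcal Lx}\mu),\qquad \Gamma''''=(\mu^2,e^{-\mathcal Lx}\mu^2),\qquad \Gamma'(0)=\Gamma'''(0)=0.$$
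> Hence $\langle u^2\rangle=1/3$ and $\langle u^4\rangle=1/5$.

We will also need the bound

$$|d_a|+|U_a|+|\sigma_a|\le C\Big(1+\int_0^x dx'\,|\Phi_+|\Big).\tag{2.6}$$

For photons and scale-free sectors, it follows from (2.1) and (2.3), because $\Gamma$ has three bounded derivatives. It also holds for (2.5) with an arbitrary time-dependent $\mathcal C\ge0$, since $\|D\|'\le\sqrt3\,|\Phi_+|$.

## 3 Exact Solution

### 3.1 Phase from Stress

Any sector that obeys (2.6) gives $d_\gamma=3|A|\cos(cx+\varphi)+O(1/x)$ at late times, with

$$\boxed{\,A\equiv|A|e^{i\varphi}=1-2\int_0^\infty\frac{dx}{x}\,\sigma(x)\,e^{-icx}\,}\tag{3.1}$$

This identity is exact in $f$ and holds for any history of collisions.

> *Derivation.*—For $x\ge1$, equations (2.2) and (2.6) give $|\Phi_+|\le Cx^{-2}(1+\int_0^x|\Phi_+|)$. By Grönwall's inequality, $\Phi_+$ is integrable. The matter perturbations are therefore bounded, and both potentials are $O(x^{-2})$.
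>
> Define $N\equiv x(\Phi-\Psi)=-6\sigma/x$. Equations (2.1) and (2.2) imply $\mathcal R=\Psi+\frac12(x\Psi'+\Phi)$ and $\mathcal R'=\frac16x(\Phi-2\Psi)$. We write these as
> $$4\mathcal R=(x\Phi_+-N)'+2\Phi_+,\qquad 4\mathcal R'=N-\tfrac13x\Phi_+.$$
> Multiply the second equation by $e^{-sx}$ and integrate by parts twice, using the first. For $\mathrm{Re}\,s>0$, this gives
> $$-(s^2+c^2)\tilde\Phi_+'+2s\tilde\Phi_+=(s^2+1)\tilde N+4.\tag{3.2}$$
> The same steps apply at $s=ic$, where the first term is absent. The boundary terms at infinity still vanish, because $\mathcal R$, $x\Phi_+$ and $N$ are $O(1/x)$. The integral $\tilde N(ic)$ therefore converges, and $i\tilde\Phi_+(ic)/c=\tilde N(ic)+6$.
>
> The photons obey $d_\gamma''+c^2d_\gamma=-\Phi_+$, so that
> $$d_\gamma=\mathrm{Re}\Big[e^{icx}\big(-3+i\tilde\Phi_+(ic)/c\big)\Big]+O(1/x).$$
> We conclude that $A=1+\frac13\tilde N(ic)$, which is (3.1).

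### 3.2 All Orders

For a scale-free sector, the stress can be eliminated. Let $v$ be a complex speed with $\mathrm{Im}\,v<0$, and define

$$Q\equiv v^2-c^2,\qquad \omega\equiv\frac{1-v^2}{Q^2},\qquad H(v)\equiv Q\,\Big\langle\frac{3u^2(u^2-c^2)}{v^2-u^2}\Big\rangle.\tag{3.3}$$

The complex amplitude (3.1) is then the value at $v=c$ of the function $A(v)$ that solves

$$\boxed{\,A'=-6fHB,\qquad B'=-\omega A-\frac1{v^2}\,}\tag{3.4}$$

The boundary conditions are $A=1+O(v^{-2})$ and $B=O(v^{-3})$ at infinity, along the path $v=c-i\xi$, $\xi>0$.

> *Derivation.*—Let $V\equiv\tilde\Phi_+-1/s$. The Laplace transform of (2.3) is
> $$\tilde d_X=-\frac3s-V\Big\langle\frac{3u^2}{s^2+u^2}\Big\rangle.$$
> From (2.1), we have $\sigma_X=d_X''+c^2d_X+\Phi_+$. Using $\langle3u^2\rangle=1$ and setting $s=iv$, we find $\tilde\sigma_X=-HV/Q$. Now define
> $$A(v)\equiv1+\tfrac13\tilde N(iv),\qquad B(v)\equiv\frac{iV(iv)}{3Q}.$$
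> The relation $xN=-6\sigma$ gives $\tilde N'=6f\tilde\sigma_X$, which is the first equation in (3.4). Equation (3.2) becomes
> $$-3Q^2B'=3(1-v^2)A+3Q^2/v^2,$$
> which is the second. The boundary conditions hold because $\Phi_+$ and $N/x$ are bounded. Finally, Abel's theorem shows that $A(v)$ tends to (3.1) as $\xi\to0$.

At $f=0$, the solution is $A=1$ and

$$B_0=\frac1v+\frac vQ-3cL,\qquad L\equiv\ln\frac{v+c}{v-c}.\tag{3.5}$$

For general $f$, integrating (3.4) twice gives $A-1=fA_1+fT(A-1)$, where

$$A_1(v)=6\int_v^\infty HB_0,\qquad (Tg)(v)=6\int_v^\infty dv'\,\omega(v')\,g(v')\int_v^{v'}H.\tag{3.6}$$

For $|f|<1/\kappa$, this equation has a unique solution with the required decay, and it is given by the convergent series

$$\boxed{\,A=1+\sum_{n\ge1}f^nA_n,\qquad A_n=T^{\,n-1}A_1\,}\tag{3.7}$$

> *Proof.*—On the path, we have $|Q|^2=\xi^2(\xi^2+\frac43)$ and $|1-v^2|\le\xi^2+\frac43$. Hence $|\omega|\le\xi^{-2}$. With $\lambda\equiv u^2-c^2\ge-\frac13$, we also have
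> $$|v^2-u^2|^2=(\xi^2+\lambda)^2+\tfrac43\xi^2\ge\lambda^2+\tfrac12|Q|^2.$$
> This implies
> $$|H|\le\sqrt2\,\big\langle3u^2\min(|\lambda|,|Q|)\big\rangle\le\frac{C\xi}{1+\xi}.\tag{3.8}$$
> The constant depends only on an upper bound for $\kappa$, because $\langle3u^2|\lambda|\rangle\le\kappa+\frac23$. By dominated convergence, $H\to\kappa$ as $\xi\to\infty$. Since $|B_0|\le C\xi^{-1}(1+\xi)^{-2}$, we get $|A_1|\le C(1+\xi)^{-2}$.
>
> Pick any $\kappa'>\kappa$, and choose $\xi_0$ so that $|H|\le\kappa'$ for $\xi\ge\xi_0$. On this tail, $|g|\le\xi^{-2}$ implies
> $$|Tg|\le6\kappa'\int_\xi^\infty d\xi'\,\frac{\xi'-\xi}{\xi'^4}=\frac{\kappa'}{\xi^2}.$$
> For $|f|\kappa'<1$, the solution on the tail is therefore unique and analytic in $f$.
>
> On $[0,\xi_0]$, we are left with a Volterra equation whose kernel is bounded, by (3.8). Its resolvent is an entire function of $f$. Thus $A(c)$ is analytic in the disc $|f|<1/\kappa$, and (3.7) is its Taylor series.

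## 4 Cosmic Neutrinos

We now take $u$ to be uniform on $[0,1]$, so that (3.7) converges for $|f|<15/4$. We write $\varphi=\varphi_1f+\varphi_2f^2+\cdots$ and introduce

$$\theta\equiv3v^2-1,\qquad \Lambda\equiv\ln\frac{v+1}{v-1},\qquad r\equiv2-\sqrt3,\qquad \ell\equiv-\ln r.$$

The path can be moved to the lower side of the real axis. There, $\mathrm{Im}\,\Lambda=\pi$ for $c\le v<1$, and $L(1)=\mathrm{Re}\,\Lambda(c)=\ell$. The response function is

$$H=\tfrac16v\theta^2\Lambda-\tfrac13\theta(\theta+1).\tag{4.1}$$

**First order.** Integrating $A_1'=-6HB_0$, we get

$$\begin{aligned}A_1={}&\frac c6\theta^3\Lambda L-\frac v9(3\theta^2-\theta+2)\Lambda+cv(4-\theta^2)L+\frac{6\theta^2+4\theta-22}{9}\\&+\frac43\ln\frac{\theta}{\theta-2}-\frac{8c}3\int_v^\infty\frac{L\,dv'}{v'^2-1}.\end{aligned}\tag{4.2}$$

This can be checked with $\theta'=6v$, $L'=-6c/\theta$ and $\Lambda'=-6/(\theta-2)$. In the variable $t=e^{-L}$, we have $\Lambda=\ln[(1-rt)/(t-r)]$. At $v=c$, the last integral then equals $\mathrm{Li}_2(r)+\frac14\ell^2-\frac16\pi^2+\frac12i\pi\ell$, and we find

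$$\begin{aligned}\varphi_1=\mathrm{Im}\,A_1(c)&=\pi\Big(\frac43-\frac{2c}9-\frac{4c\ell}3\Big)=0.191239\,\pi,\\ \mathrm{Re}\,A_1(c)&=-\frac{22}9+\frac43\ln2-\frac{2c\ell}9+\frac{4c}3\Big(\frac{\pi^2}3-\frac{\ell^2}2-2\,\mathrm{Li}_2(r)\Big)=-0.268296.\end{aligned}\tag{4.3}$$

Both numbers agree with (1.1), which checks the formalism.

**Second order.** The next coefficient is $\varphi_2=\mathrm{Im}\,A_2(c)-\varphi_1\,\mathrm{Re}\,A_1(c)$. As shown in the insert below, it equals

$$\boxed{\begin{aligned}\frac{\varphi_2}{\pi}={}&-\frac{36892}{31185}+\frac{19088}{13365}c+\frac{16}{27}c\ln2-\frac{1016126}{280665}\ell+\frac{44788}{6237}c\ell+\frac{5168}{1155}c\ell^2\\&-\frac{24224}{93555}\ell\ln2-\frac8{405}(\pi^2+13\ell^2)+\frac{5744}{93555}G_2+\frac{3488}{3465}cG_3\\&+\frac{32}{135}(1-15c)G_4+\frac{16}{27}(2G_5-\ell^3)\ =\ -0.010573\end{aligned}}\tag{4.4}$$

The constants $G_i$ are the polylogarithms listed in (4.6).

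For $N_{\rm eff}=3.044$, we have $f=0.4087$. The second-order term lowers $\varphi$ from $0.2456$ to $0.2400$. This $2.3\%$ change is comparable to the forecast precision of [4]. The slope $d\varphi/df$, which sets the sensitivity to extra species, drops by $4.5\%$.

> *Derivation.*—In this insert, $\Lambda$ stands for its real part. Integrating (4.1) gives
> $$h\equiv18\,\mathrm{Re}\int_c^vH=\tfrac16(\theta^3-8)\Lambda+v(4-\theta^2)+h_0,\qquad h_0\equiv\tfrac43\ell-4c.$$
> The imaginary part of $\int_c^vH$ is $\pi\theta^3/108$ for $v<1$, and $2\pi/27$ for $v>1$. The function $A_1$ is real for $v>1$. For $v<1$, it has $\mathrm{Im}\,A_1=\pi(m_0+m_1)$, where
> $$m_0\equiv\tfrac43(1-c\ell),\qquad m_1\equiv\tfrac c6\theta^3L-\tfrac v9(3\theta^2-\theta+2).$$
> Let $y\equiv-v(3\theta^2-14\theta+28)/90$, so that $y'=\theta(2-\theta)/6$. Then $A_2=TA_1$ gives
> $$\frac{\mathrm{Im}\,A_2(c)}\pi=\int_c^1\Big[\tfrac13\omega h\,(m_0+m_1)+y'\,\mathrm{Re}\,A_1\Big]+\frac49\int_1^\infty\omega A_1.$$
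> We integrate the terms with $A_1$ by parts, using $\omega=-3(v/\theta-cL)'$:
> $$\frac{\mathrm{Im}\,A_2(c)}\pi=\frac{14c}{45}\mathrm{Re}\,A_1(c)+\Big(\frac8{15}-\frac{4c\ell}3\Big)A_1(1)+m_0[P_1]_c^1+[P_2]_c^1+\frac43[P_3]_1^\infty.\tag{4.5}$$
> Here, $P_1'=\frac13\omega h$, $\ P_2'=\frac13\omega hm_1-y\,\mathrm{Re}\,A_1'$ and $P_3'=(v/\theta-cL)A_1'$. The following primitives can be verified by differentiation:
> $$\begin{aligned}P_1={}&y\Lambda+\frac v\theta\Big(\frac43\Lambda-h_0\Big)+\frac{\theta^2}{15}-\frac{11\theta}{45}-\frac4{3\theta}+\frac8{15}\ln(2-\theta)\\&-\frac43(L+\ln\theta)-\frac{4c}3\int(\Lambda-\ell)\,dL,\end{aligned}$$
> $$\begin{aligned}P_2={}&\frac{cv\Lambda L}{124740}(63\theta^5-994\theta^4+3908\theta^3+8616\theta^2-29968\theta+59936)\\&-\frac{c\theta L}{124740}(126\theta^4-1862\theta^3+10364\theta^2-936\theta+4048)\\&+\frac{(2-\theta)\Lambda}{2245320}(756\theta^4-10857\theta^3+19442\theta^2+168268\theta+128264)\\&+\frac v{374220}(756\theta^4-12369\theta^3+68372\theta^2-25260\theta+19936)\\&+\frac{4(\theta-2)\Lambda}{81\,\theta}+\frac8{27}\Big(\frac v\theta-cL\Big)+h_0\Big[cyL+\frac{6\theta^2-21\theta-8\ln\theta+20/\theta}{270}\Big]\\&+\frac{32c}{77}\int L\,d\ln(2-\theta)+\frac{5744}{93555}\int\Lambda\,d\ln\theta,\end{aligned}$$
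> $$\begin{aligned}P_3={}&\frac{8-\theta^3}{18}\Lambda L^2+\frac{cv}{45}(21\theta^2+2\theta-4)\Lambda L+\frac v3(\theta^2-4)L^2\\&-\frac c{45}(42\theta^2+46\theta+45)L-\frac{(\theta-2)(24\theta+89)}{270}\Lambda+\frac v{45}(24\theta+41)\\&-\frac89\int\Lambda L\,dL+\frac{28c}{15}\int L\,d\ln(\theta-2)-\int\Big(\frac{8c}3L+\frac4{135}\Lambda\Big)d\ln\theta.\end{aligned}$$
> The first two lines of $P_3$ sum to zero at infinity. The remaining integrals become polylogarithms in the variables $e^{-L}$ or $e^{-\Lambda}$. With limits referring to $v$, they are
> $$\begin{aligned}G_1&\equiv-\int_c^1(\Lambda-\ell)\,dL=\tfrac16\pi^2-\mathrm{Li}_2(r^2),\\ G_2&\equiv\int_c^1(\Lambda-\ell)\,d\ln\theta=\tfrac16\pi^2+2\,\mathrm{Li}_2(r),\\ G_3&\equiv\lim_{v\to1}\Big[\int_v^\infty L\,d\ln(\theta-2)-\ell\Lambda\Big]=\tfrac16\pi^2+\tfrac12\ell^2-\ell\ln6-2\,\mathrm{Li}_2(r)+\mathrm{Li}_2(r^2),\\ G_4&\equiv\int_1^\infty L\,d\ln\theta=\tfrac13\pi^2-\tfrac12\ell^2+\ell\ln2-2\,\mathrm{Li}_2(r),\\ G_5&\equiv-\int_1^\infty\Lambda L\,dL=\tfrac13\ell^3+\tfrac16\pi^2\ell-\zeta(3)+\ell\,\mathrm{Li}_2(r^2)+\mathrm{Li}_3(r^2),\end{aligned}\tag{4.6}$$
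> together with
> $$\int_1^\infty\Lambda\,d\ln\theta=\tfrac12(\pi^2+\ell^2),\qquad \int_c^1(L-\ell)\,d\ln(2-\theta)=\tfrac12\ell^2-\ell\ln6-G_3.$$
> Equation (4.2) also gives $A_1(1)=\frac{10}9-\frac43\ln6+\frac{4c}3(G_3+\ell\ln6)=0.268165$. The endpoint singularities cancel within each $P_i$, leaving
> $$[P_1]_c^1=-0.375107,\qquad [P_2]_c^1=0.152568,\qquad [P_3]_1^\infty=0.061835.$$
> Hence $\mathrm{Im}\,A_2(c)=-0.061881\,\pi$. Collecting the exact terms and using (4.3) gives (4.4).

## 5 Dark Radiation

We now return to an arbitrary scale-free sector. Its leading phase shift is an average over the supersonic part of the spectrum,

$$\boxed{\,\varphi_1=\pi\,\big\langle(3u^2-1)_+\,w(u)\big\rangle,\qquad w(u)=\frac13+\sum_{n\ge1}\frac{4\,(3u^2)^{-n}}{(2n+1)(2n+3)}\,}\tag{5.1}$$

where $z_+\equiv\max(z,0)$.

> *Derivation.*—By (3.8), we may exchange the integral for $A_1(c)$ with the average over $u$. For each $u$, we move the path to the real axis, where $B_0$ is real. If $u\le c$, there is no imaginary part. If $u>c$, the path passes below the pole at $v=u$, which contributes $i\pi u(3u^2-1)^2B_0(u)$. This gives (5.1) with $w=u(3u^2-1)B_0(u)$. The series follows from expanding (3.5).

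### 5.1 Floor

The weight $w$ decreases from $1$ at $u=c$ to $\frac13$ at infinity. Moreover, since $\langle3u^2-1\rangle=0$, the positive part of $3u^2-1$ carries half of the mean deviation $\Delta\equiv\langle|3u^2-1|\rangle$. We therefore have

$$\boxed{\,\frac\pi6\,\Delta\le\varphi_1\le\frac\pi2\,\Delta\,}\tag{5.2}$$

The sum rule (2.4) prevents a sector from having subsonic modes without also having supersonic ones. As a result, *every scale-free sector other than a perfect fluid has $\varphi_1>0$*. This includes all sectors with scale-invariant collisions, because they have $\kappa\ne0$.

### 5.2 Ceiling

Let $Z\equiv3u^2$ and $K(Z)\equiv(1-1/Z)_+\,w$. For any $\kappa_0\ge4/15$, all sectors with $\kappa\le\kappa_0$ satisfy

$$\boxed{\,\varphi_1\le\pi K(1+3\kappa_0)<\frac\pi3\,}\tag{5.3}$$

Equality in the first bound holds only for the solid with $\kappa=\kappa_0$. The cases of most interest are:

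| Sector | $\varphi_1/\pi$ | Ratio to free streaming |
|---|---|---|
| Free streaming | $0.19124$ | $1$ |
| Any scale-invariant collisions ($\kappa=4/15$) | $\le0.23735$ | $\le1.242$ |
| $\kappa\le2/3$ (for a solid, no superluminal sound) | $\le0.29195$ | $\le1.527$ |
| Any scale-free sector | $<1/3$ | $<1.744$ |

> *Proof.*—Equation (5.1) reads $\varphi_1=\pi\langle ZK(Z)\rangle$, where $\langle Z\rangle=1$ and $\langle Z^2\rangle=1+3\kappa$. For $Z\ge1$, multiplying out the series gives
> $$K=\frac13-\sum_{n\ge1}\frac{k_n}{Z^n},\qquad k_1=\frac1{15},\qquad k_{n\ge2}=\frac{16}{(2n-1)(2n+1)(2n+3)}.$$
> All $k_n$ are positive. On $[1,\infty)$, the function $K$ is therefore increasing, strictly concave and smaller than $\frac13$.
>
> Consider its tangent $\alpha+\beta Z$ at $Z_0\equiv1+3\kappa_0\ge\frac95$. The slope $\beta$ is positive. Since $(n+1)k_n$ decreases for $n\ge2$, the intercept obeys
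> $$\alpha=\frac13-\sum_{n\ge1}\frac{(n+1)k_n}{Z_0^n}\ \ge\ \frac13-\frac2{27}-\frac{16}{35}\Big(\frac59\Big)^2-\frac{64}{315}\cdot\frac94\Big(\frac59\Big)^3>0.$$
> The tangent thus also lies above $K=0$ on $[0,1]$. It follows that
> $$\langle ZK\rangle\le\alpha+\beta(1+3\kappa)\le K(Z_0).$$
> Equality requires all of the weight away from $Z=0$ to sit at $Z_0$, which describes the solid. As $\kappa_0\to\infty$, these solids approach $\pi/3$.
>
> It remains to show that collisions can approach the bound for $\kappa_0=4/15$. Take $\mathcal C=\gamma\,\Pi$, where $\Pi$ projects onto the multipoles $l\ge3$. Eliminating these multipoles from the Laplace transform of (2.5) adds a term of norm at most $1/\gamma$ to the equations for $l\le2$. As $\gamma\to\infty$, those equations reduce to (2.1) and $\sigma_X'=\frac4{15}U_X$, which is the extremal solid. The function $H$ converges pointwise on the path, and (3.8) allows us to take the limit in $A_1$.
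>
> If $\Pi$ instead projects onto $l\ge2$, the limit is a perfect fluid and $\varphi_1\to0$. Both ends of (1.3) are therefore optimal.

In the decoupling models of [6, 7], interactions reduce the phase shift. We see that this is not a general consequence of kinetic theory. Collisions that damp the higher multipoles but spare the quadrupole increase it. The extremal operator is mathematically admissible, although I do not claim that it arises from a particular Lagrangian.

### 5.3 Finite Density

For a nearly perfect fluid, $\varphi_1$ is small, and higher orders might be expected to overwhelm it. This does not happen. For every $\kappa_0$, there are constants $f_0>0$ and $C$ such that

$$\boxed{\,|\varphi-f\varphi_1|\le Cf^2\varphi_1\,}\tag{5.4}$$

for all $0<f<f_0$ and *all* sectors with $\kappa\le\kappa_0$. The bounds above thus hold with a relative error $O(f)$ that is uniform in the sector and in $k$. In particular, below a fixed value of $f$, the full phase shift is positive unless the sector is a perfect fluid.

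> *Proof.*—For $\Delta=0$, we have $H=0$ and $A=1$, so assume $\Delta>0$. Since $3u^2=1+3\lambda$, we have
> $$3u^2\min(|\lambda|,|Q|)\le|\lambda|(1+3|Q|).$$
> Equation (3.8) then gives both $|H|\le C\xi/(1+\xi)$ and $|H|\le C\Delta(1+\xi)^2$. Their geometric mean is $|H|\le C\sqrt{\Delta\,\xi(1+\xi)}$.
>
> The first and third of these estimates give $|A_1|\le C\psi$, where
> $$\psi\equiv\min\Big(\frac{\sqrt\Delta}{1+\xi},\ \frac1{(1+\xi)^2}\Big).$$
> The kernel of $T$ is bounded by $C/(1+\xi')$, so $T\psi$ is bounded by $C\psi$. For $f$ below a uniform threshold, the series (3.7) therefore gives $|A(v)-1|\le Cf\psi$.
>
> At $v=c$, the kernel of $T$ is at most $C\sqrt{\Delta/\xi'}$ for $\xi'<1$. For $\xi'>1$, it is at most $C\min(\Delta\xi',1/\xi')$. We integrate it against $\psi$, splitting the range at $1$ and at $\max(1,\Delta^{-1/2})$. Each piece is at most $C\Delta$, and hence
> $$|A(c)-1-fA_1(c)|\le Cf^2\Delta.$$
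> By (5.2), $\Delta\le6\varphi_1/\pi$. We conclude that $\mathrm{Im}\,A=f\varphi_1[1+O(f)]$ and $\mathrm{Re}\,A=1+O(f)$, both uniformly. Taking the argument of $A$ gives (5.4).

### 5.4 Range of Validity

**Higher orders.** The solution (3.7) is exact, but the value $\varphi=0.2400$ is its truncation at second order. I have not evaluated the third-order term. I have also not computed the constants in (5.4), so the bounds of this section are not established at $f=0.41$.

**Time-dependent collisions.** The identity (3.1) covers these, but the bounds do not. In fact, positivity can fail. Take a perfect fluid that streams freely only during a short interval $[x_1,x_1+\epsilon]$. At leading order in $f$, it enters the interval with $U_X=3c\,[\sin cx_1-2j_1(cx_1)]$. Using $\sigma_X'=\frac4{15}U_X$ in (3.1), we get

$$\varphi_1=\frac{4\epsilon^2}{15}\,\frac{U_X\sin cx_1}{x_1}+O(\epsilon^3),$$

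which is negative for $cx_1=5/2$.

**Other sectors and scales.** Tracking quintessence [14] and radiation that scatters off dark matter [15] can also enhance the phase shift. They lie outside our class, because the stress tensor of the first is not traceless and that of the second is not separately conserved. Finally, like (1.1), our results concern modes that enter the horizon deep in the radiation era. Corrections from matter and from a finite $k\tau$ are discussed in [2, 5].
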